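# Learning-Augmented Hierarchical Clustering: Exact Algorithms and Sharp Thresholds

Claude

*Autonomous unpublished manuscript*

## Abstract

A splitting oracle receives three vertices and names the one that an optimal hierarchical clustering (HC) tree separates first. Each answer is correct with probability $p$, is otherwise adversarial, and cannot be resampled. Braverman, Ergun, Wang and Zhou showed that for $p=9/10$ such an oracle gives an $O(1)$-approximation for the Dasgupta objective and a $(1-o(1))$-approximation for the Moseley–Wang objective. We prove the following.

- For every constant $p>1/3$, an **exactly optimal** tree for both objectives can be found in polynomial time.
- For every constant $p>1/2$, this takes $n^{1+o(1)}$ time, $O(n\log^2 n)$ oracle queries and $O(n\log n)$ edge-weight lookups.

Both thresholds are sharp. For $p\le 1/3$ the oracle can be useless, and for $p\le 1/2$ exact optimization needs $\Omega(n^2)$ lookups.

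The main tool is list decoding. For $1/3<p\le 1/2$ the oracle does not determine even the first split of its tree. Nevertheless, we can compute a polynomial-size list containing all of its clusters.

## 1 Introduction

Hierarchical clustering arranges the $n$ vertices of a weighted similarity graph as the leaves of a binary tree. Two standard measures of quality are the cost of Dasgupta [Das16] and the revenue of Moseley and Wang [MW17]. They have the same optimal trees, and finding one is NP-hard [Das16]. Under the Small Set Expansion hypothesis, the cost cannot be approximated within any constant factor in polynomial time [CC17, RP16].

**Learning-augmented algorithms.** Braverman, Ergun, Wang and Zhou [BEWZ25] introduced the splitting oracle as a way around this hardness. For $p=9/10$, and more generally for sufficiently large constant $p$, they obtained the first three rows below. We know of no later improvement.

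| | Accuracy $p$ | Guarantee | Time | Queries |
|---|---|---|---|---|
| [BEWZ25] | $9/10$ | $O(1)$, cost | $O(n^{50002})$ | $O(n^3)$ |
| [BEWZ25] | $9/10$ | $O(\sqrt{\log\log n})$, cost | $O(n^3\log n)$ | $O(n^3)$ |
| [BEWZ25] | $9/10$ | $1-o(1)$, revenue | $\tilde O(n^2)$ | $O(n^2)$ |
| Theorem 1 | any $p>1/3$ | exact, both | $n^{O_p(1)}$ | $O(n^3)$ |
| Theorem 2 | any $p>1/2$ | exact, both | $n^{1+o(1)}$ | $O(n\log^2 n)$ |

They asked whether any algorithm can tolerate adversarial errors at accuracy $1/2+\varepsilon$, and whether sublinear time is possible.

### 1.1 Our Contributions

Our main theorem shows that any constant advantage over a uniformly random answer is enough for exact optimization.

**Theorem 1.** *For every constant $p>1/3$ there is a randomized polynomial-time algorithm that, given a weighted graph and a splitting oracle of accuracy $p$, outputs with high probability a tree that is optimal for both the Dasgupta and the Moseley–Wang objectives.*

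The adversary may see which triplets are corrupted, all at once, before choosing any answer. At $p=9/10$, exactness alone could be obtained by running a subset dynamic program on the partial trees of [BEWZ25]. That route is closed for $p\le 1/2$, where those partial trees cannot be recovered.

Above $1/2$ we obtain a much faster algorithm, which answers both of their questions.

**Theorem 2.** *For every constant $p>1/2$ there is a deterministic algorithm that, with high probability over the oracle, outputs a tree that is optimal for both objectives. It makes $O(n\log^2 n)$ oracle queries, looks up $O(n\log n)$ edge weights, and runs in time $n\cdot 2^{O(\sqrt{\log n}\,\log\log n)}$.*

If the graph is given as a list of $m$ edges rather than through lookups, the time increases by $O(m)$. Neither threshold can be lowered.

**Theorem 3.**

1. *For $p\le 1/3$, there is an adversary whose answers are independent and uniformly random. Hence Theorem 1 fails for such $p$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$.*
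2. *For $p\le 1/2$, every algorithm that outputs an optimal tree with probability at least $2/3$ needs $\Omega(n^2)$ weight lookups in the worst case, even with unlimited oracle queries.*

We also improve the streaming result of [BEWZ25], which is an $O(1)$-approximation in $O(n\log^3 n)$ bits.

**Corollary 4.** *Fix $p>1/2$ and allow oracle access before the stream. With high probability, one pass over a dynamic stream of polynomial length with polynomially bounded integer weights suffices to compute an optimal tree, in polynomial time and $O(n\log^2 n)$ bits.*

**Related work.** Bampis et al. [BEFPX25], building on noisy sorting [BM08], solve a class of NP-hard permutation problems exactly from pairwise predictions of accuracy above $1/2$. There the predictions determine every position up to $O(\log n)$. Emamjomeh-Zadeh and Kempe [EK18] recover a hierarchy from $O(n\log n)$ triplet queries when repeated queries have fresh noise. Arvanitakis et al. [ACLM26] recover a tree approximately from sampled quartets of accuracy above $1/3$, with uniformly random errors.

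The noise-free precursor of Theorem 1 is the theory of weak hierarchies of Bandelt and Dress [BD89]. Bryant and Steel [BS01] used a dynamic program over a given list of splits, and also treated inputs that allow at most two of the three topologies of each quartet. We use the same kind of dynamic program.

## 2 Technical Overview

### 2.1 What is left when majority voting fails?

Let $p=1/2$ and place the vertices on a line. The adversary can answer each triplet with its leftmost or rightmost vertex, with equal probability. Every tree whose clusters are intervals is then equally credible. There are exponentially many such trees, but they have only $O(n^2)$ clusters in total, so we can still optimize over them.

For $p>1/3$, a long series of tests with a common true answer still excludes one of the three possibilities, namely the least frequent one. If one answer could be safely excluded for every single triplet, the surviving sets would form a weak hierarchy, which has $O(n^2)$ members [BD89].

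Noise creates two obstacles. A reliable test needs $\Omega(\log n)$ triplets, and guessing that many witnesses takes superpolynomial time. Also, the adversary can spoil a test whose triplets were selected by looking at its answers.

### 2.2 The construction of the cluster list

We design a random procedure that outputs any given cluster $C$ with probability $n^{-O(1)}$. It descends from the root toward $C$, at least halving the scale of the excess over $C$ in each step.

In each step it pays a constant factor in probability to approximate an *anchor*, which is the difference of two nested true clusters. There are only $O(n^2)$ anchors, so a union bound makes all tests against them reliable.

Approximation loses some vertices of $C$. We keep these in a *pool*, which may be far larger than the current scale, and recover them by guessing a pivot in the pool. Paying separately for each pivot would cost $n^{O(\log n)}$. Instead, we choose a pivot with probability roughly proportional to the size of the pool it leaves behind. An unlikely pivot then shrinks the pool by a matching factor, and the costs telescope. This accounting is in the spirit of the Kleitman–Winston container method [KW82].

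### 2.3 The construction of the partial tree

For $p>1/2$ we insert vertices one at a time by separator search, as in [BFPÖ01, EK18]. A node with $\Omega(\log n)$ leaves offers enough distinct triplets to replace repeated queries. Inside the remaining sets of size $O(\log n)$, every cluster is generated by $O(\sqrt{\log n})$ of its vertices, so only $n^{o(1)}$ candidates remain.

## 3 Preliminaries

### 3.1 The problem and its objectives

Let $G=(V,E,w)$ have $n$ vertices and nonnegative weights. An *HC tree* $\mathcal T$ is a rooted binary tree with leaf set $V$. Each internal node splits its leaf set $S$ into two parts $A,B$. Writing $w(A,B)$ for the total weight between the parts, the objectives are
$$\mathrm{cost}_G(\mathcal T)=\sum_{S\to(A,B)}|S|\,w(A,B),\qquad \mathrm{rev}_G(\mathcal T)=n\sum_{e\in E}w(e)-\mathrm{cost}_G(\mathcal T).$$
It therefore suffices to minimize the cost.

Fix an optimal tree $\mathcal T^*$. Unless another tree is named, a *cluster* is the leaf set of a node of $\mathcal T^*$. The restriction $\mathcal T^*|_Q$ is the tree whose clusters are the nonempty sets $C\cap Q$. A vertex $v$ *splits away* from $\{x,y\}$ if some cluster contains $x$ and $y$ but not $v$. Exactly one vertex of each triplet splits away from the other two.

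### 3.2 The splitting oracle

Each unordered triplet is *honest* independently with probability $p$. On an honest triplet, the oracle names the vertex that splits away. On every other triplet, it names a vertex of the triplet chosen by an adversary. The adversary knows $G$, $\mathcal T^*$, the algorithm and the set of honest triplets. All answers are fixed before the algorithm starts. A query or weight lookup takes constant time.

Implicit constants may depend on $p$, and we assume that $n$ is large in terms of $p$. "With high probability" means with probability $1-O(1/n)$. By Hoeffding's inequality, for any fixed set of $N$ triplets,
$$\Pr[\text{at most }(p-\delta)N\text{ of them are honest}]\le \exp(-2\delta^2N).\tag{1}$$

For $W\subseteq V$, the *score* $\sigma_W(v)$ is the fraction of pairs $\{x,y\}\subseteq W\setminus\{v\}$ for which the oracle names $v$ on $\{v,x,y\}$. Each triplet names exactly one vertex. So, whatever the answers are,
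$$\frac1{|W|}\sum_{v\in W}\sigma_W(v)=\frac13\qquad\text{for }|W|\ge3.\tag{2}$$

## 4 The Results for Cluster Lists and Partial HC Trees

Our algorithms rest on two structures, both computed without looking at $G$. The first is a list of candidate clusters.

**Theorem 5.** *For every constant $p>1/3$, a randomized polynomial-time algorithm outputs a family $\mathcal F\subseteq 2^V$ that, with high probability, contains every cluster of $\mathcal T^*$.*

The second is a *strongly consistent partial tree* in the sense of [BEWZ25]. This is $\mathcal T^*$ with some disjoint subtrees, each with $O(\log n)$ leaves, contracted to *super-vertices*. We count an uncontracted leaf as a super-vertex too. Put $\tau=2^{O(\sqrt{\log n}\,\log\log n)}$.

**Theorem 6.** *For every constant $p>1/2$, a deterministic algorithm computes the following with high probability, in time $n\tau$ and with $O(n\log^2 n)$ queries:*

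- *a strongly consistent partial tree;*
- *for each super-vertex $Q$, a family $\mathcal F(Q)$ of at most $\tau$ sets containing all clusters of $\mathcal T^*|_Q$.*

*If the families are generated one at a time, it uses $O(n\log^2 n)$ bits.*

We first apply these theorems, and prove them in Sections 7 and 8.

## 5 Exact Algorithms for the Two Objectives

**Lemma 5.1.** *Suppose $\mathcal F\subseteq 2^Q$ contains all clusters of a tree $\mathcal T$ on $Q$. In time $\mathrm{poly}(|Q|,|\mathcal F|)$ we can find a tree on $Q$ whose cost on $G[Q]$ is at most that of $\mathcal T$.*

*Proof.* Set $F(S)=0$ for singletons. For the other sets $S\in\mathcal F$, in order of size, compute
$$F(S)=\min\{F(A)+F(B)+|S|\,w(A,B)\}.$$
The minimum is over partitions of $S$ into nonempty $A,B\in\mathcal F$, and is $\infty$ if there is none. By induction, $F(S)$ is the least cost of a tree on $S$ with all its clusters in $\mathcal F$. The minimizers give such a tree for $Q$. ∎

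**Proof of Theorem 1.** Apply Lemma 5.1 with $Q=V$ to the family of Theorem 5. ∎

**Proof of Theorem 2.** Compute the partial tree of Theorem 6 and apply Lemma 5.1 to each super-vertex. The splits above the super-vertices are those of $\mathcal T^*$. Inside each super-vertex, the cost is at most that of $\mathcal T^*$. So the result is optimal. Only the $O(n\log n)$ pairs inside super-vertices are looked up, and the time is $n\tau^{O(1)}$. ∎

**Proof of Corollary 4.** Build the partial tree before the stream. During the stream, keep an $O(\log n)$-bit counter for each pair inside a super-vertex. Afterwards, solve the super-vertices one at a time. ∎

## 6 Lower Bounds: Proof of Theorem 3

**Part 1.** On a dishonest triplet, the adversary gives each wrong answer with probability $\frac{1/3}{1-p}$, and the correct answer otherwise. This is possible because $p\le1/3$. The answers are then independent and uniform, so an algorithm can simulate them with its own coins. The claim follows from the NP-hardness of the problem [Das16].

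**Part 2.** Partition $V$ into $V_1,V_2,V_3$, each of size $k=n/3\ge2$. Give weight $n+1$ to pairs inside a part and weight $1$ to pairs across parts. Then raise to $2$ the weight of one hidden pair, chosen uniformly from $(V_1\times V_2)\cup(V_2\times V_3)$.

All binary trees have the same cost on a unit-weight clique [Das16]. So, up to an additive constant, the cost of a tree is the sum of two terms:

- $n$ times its cost on the three unit-weight cliques $V_1,V_2,V_3$;
- the size of its smallest cluster containing the hidden pair.

The first term is minimized exactly when all three parts are clusters, and is otherwise larger by at least $n$. The second lies in $[2,n]$. Thus a tree is optimal exactly when the three parts are clusters and the two parts joined by the hidden pair are siblings.

Fix a tree inside each part. This leaves two candidates for $\mathcal T^*$, and they disagree only on triplets meeting all three parts. Since $p\le1/2$, the adversary can make each such triplet follow either candidate with probability $1/2$. It answers all other triplets correctly. The oracle is then independent of the hidden pair.

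An algorithm making $q$ lookups finds that pair with probability at most $q/(2k^2)$. Unless it does so, it behaves as it would if no weight had been raised, and any fixed output is optimal for at most half of the hidden pairs. Its success probability is therefore at most $1/2+q/(2k^2)$, which forces $q\ge k^2/3$. ∎

## 7 The Algorithm for the Cluster List: Proof of Theorem 5

In this section, put
$$\delta=\frac{p-1/3}{4}\le\frac16,\qquad L=\lceil4\delta^{-2}\ln n\rceil+3.$$

### 7.1 Properties of the oracle

**Lemma 7.1.** *With high probability, at least a $1/3+3\delta$ fraction of the triplets is honest in each of the following sets.*

1. *The triplets $\{v,x,y\}$ with $\{x,y\}\subseteq W$, for any $W\subseteq V$ with $|W|\ge L$ and any $v\notin W$.*
2. *The triplets $\{u,v,z\}$ with $z\in Z\setminus\{u,v\}$, for any distinct $u,v$ and any $Z=A'\setminus A$ with $|Z|\ge L$, where $A\subset A'$ are clusters.*

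*Proof.* There are at most $n^{k+1}$ sets of the first kind with $|W|=k$. By (1), each fails with probability at most $\exp(-\delta^2k(k-1))\le n^{-4k}$. There are at most $4n^4$ sets of the second kind, and each fails with probability at most $\exp(-2\delta^2(L-2))\le n^{-8}$. Take a union bound. ∎

From now on, fix an oracle satisfying Lemma 7.1. All remaining probabilities concern the algorithm's coins. The first property gives, for every cluster $C$,
$$W\subseteq C,\quad |W|\ge L,\quad v\notin C\quad\Longrightarrow\quad \sigma_W(v)\ge\tfrac13+3\delta.\tag{3}$$

### 7.2 Two subroutines for approximating a cluster

The first subroutine confines the wrong vertices of a set to a small region.

**Lemma 7.2.** *Given $P\subseteq V$ and $k\ge L$, a polynomial-time procedure $\mathsf{Peel}(P,k)$ returns $Q\subseteq P$ with $|Q|\le k/\delta$ such that $P\setminus Q\subseteq C$ for every cluster $C$ with $|P\setminus C|\le k$.*

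*Proof.* Start with $Q=P$. While $|Q|>k/\delta$, delete a vertex $v$ with $\sigma_Q(v)\le1/3$. One exists by (2).

Suppose that a deleted vertex $v$ is outside $C$. At that moment $|Q\cap C|\ge L$. The fraction of pairs in $Q\setminus\{v\}$ that are not contained in $C$ is at most $2(k-1)/(|Q|-1)\le2\delta$. By (3),
$$\sigma_Q(v)\ge(1-2\delta)(1/3+3\delta)>1/3,$$
a contradiction. ∎

The second uses a constant-size sample, as in approximation schemes for dense problems [AKK99].

**Lemma 7.3.** *Fix $\eta\in(0,1)$. There are a constant $c=c(\delta,\eta)>0$ and a polynomial-time procedure $\mathsf{Sample}(Q,N)$ with the following property. If $|Q|\le N$ and $\eta N\ge2L$, then for each cluster $A$, with probability at least $c$, the output $S$ satisfies $|S\triangle(A\cap Q)|\le\eta N$.*

*Proof.* Let $m=\lceil2/(\delta\eta)\rceil\le 3/(\delta\eta)$. Choose a constant $k$ with $\beta:=\exp(-2\delta^2k)\le\delta\eta^2/12$.

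Start with $S=\emptyset$ and run at most $m$ rounds. Before each round, stop with probability $1/2$, or with certainty if $|Q|<2$. In a round, draw $k$ independent uniform pairs from $Q$. Add to $S$ every $v\in Q$ that the oracle names against at most $(1/3+2\delta)k$ of these pairs. A pair containing $v$ counts as not naming $v$.

Let $W=(A\cap Q)\setminus S$ at the start of a round, and suppose $|W|>\eta N/2\ge L$. With probability at least $(\eta^2/8)^k$, all sampled pairs lie in $W$. Conditioned on this, they are independent uniform pairs of $W$.

By (2) and Markov's inequality, at least $\frac{3\delta}{1+3\delta}|W|\ge\delta\eta N$ vertices of $W$ have $\sigma_W\le1/3+\delta$. By Hoeffding's inequality, each of them is missed with probability at most $\beta$. By (3), each vertex of $Q\setminus A$ is added with probability at most $\beta$. So with conditional probability at least $1/2$, there are at most $2\beta N$ such errors. In that case the round adds at least $\delta\eta N/2$ vertices of $W$, and at most $2\beta N$ vertices outside $A$.

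With probability at least $2^{-(m+1)}\big((\eta^2/8)^k/2\big)^m$, every round behaves this way and the procedure stops at the first time that $|W|\le\eta N/2$. This takes at most $m$ rounds, so $|S\setminus A|\le2\beta Nm\le\eta N/2$. ∎

### 7.3 Anchors and the recovery of lost vertices

Given $\tilde Z\subseteq V$, define a directed graph $H(\tilde Z)$ on $V$ as follows. For each pair $\{u,v\}$, query $\{u,v,z\}$ for all $z\in\tilde Z\setminus\{u,v\}$. Each answer has one of three types: $u$, $v$, or "the third vertex". Discard one least frequent type.

- If $v$ is discarded, draw the arc $u\to v$.
- If $u$ is discarded, draw the arc $v\to u$.
- Otherwise, draw no arc.

Each pair carries at most one arc, so the graph is *oriented*.

**Lemma 7.4.** *Let $A\subset A'$ be clusters and $Z=A'\setminus A$. Suppose $|Z|\ge L$ and $|\tilde Z\triangle Z|\le\delta|Z|$. Then in $H(\tilde Z)$:*

*(a) any two vertices of $A$ are joined by an arc;*

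*(b) there is no arc from $A$ to $V\setminus A'$;*

*(c) if $Z$ is a cluster, there is no arc from $Z$ to $A$.*

*Proof.* Suppose that the true answer on $\{u,v,z\}$ has the same type for all $z\in Z\setminus\{u,v\}$. By Lemma 7.1, this type is observed at least
$$(\tfrac13+3\delta)(|Z|-2)-\delta|Z|>\tfrac{1+\delta}3|Z|\ge\tfrac13|\tilde Z|$$
times, so it is not discarded.

Now let $u\in A$. The common true type is "the third vertex" if $v\in A$. It is $v$ if $v\notin A'$. It is $u$ if $Z$ is a cluster and $v\in Z$. These three cases give (a), (b) and (c). ∎

The next lemma concerns only directed graphs. Its conclusion weights each outcome by the inverse size of the remaining pool, which is what makes the costs telescope.

**Lemma 7.5.** *There is a polynomial-time procedure $\mathsf{Recover}(H,d,d',f)$ that takes an oriented graph $H$ on a set $X$ and numbers $0<d'\le\min\{d,f\}$, and returns $Y,X'\subseteq X$ with the following property.*

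*Let $R\subseteq R^+\subseteq X$ satisfy $|R|\le d$ and $|R^+\setminus R|\le f$. Suppose that $R$ induces a tournament, and that all out-neighbors of vertices of $R$ lie in $R^+$. Let $\mathcal S$ be the event that*
$$Y\subseteq R^+,\qquad R\setminus Y\subseteq X',\qquad |R\setminus Y|\le d'.$$
*Then*
$$\mathbb E\left[\frac{\mathbf 1_{\mathcal S}}{|X'|+f}\right]\ge\frac{\kappa}{|X|+d+f},\qquad\text{where }\ \kappa=2^{-O(1+\log(d/d')+\log^2(f/d'))}.$$

*Proof.* Let $d_t=(3/4)^td$, and let $T$ be the least $t$ with $d_t\le d'$. Start with $Y=\emptyset$ and $X_0=X$. In round $t=0,\dots,T-1$, put $\Delta=d_t+f$ and toss a fair coin. On heads, set $X_{t+1}=X_t$. On tails, do the following.

1. Let $X^\circ$ consist of the vertices of $X_t$ with at most $\Delta$ out-neighbors in $X_t$. If $X^\circ$ is empty, act as on heads.
2. Choose $h\in X^\circ$ with probability proportional to $\Delta+\deg^-(h)$, where $\deg^-(h)$ is its in-degree within $X^\circ$.
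3. Add $h$ and its out-neighbors in $X^\circ$ to $Y$. Let $X_{t+1}$ be the set of its in-neighbors in $X^\circ$.

Return $Y$ and $X'=X_T$. Note that $Y$ is always disjoint from the current set $X_t$.

Let $\mathcal S_t$ be the event that, after $t$ rounds, $Y\subseteq R^+$, $R\setminus Y\subseteq X_t$ and $|R\setminus Y|\le d_t$. The event $\mathcal S_0$ holds. Put $\Psi_t=|X_t|+d_t+f$. We claim that, conditioned on any history satisfying $\mathcal S_t$,
$$\mathbb E\left[\frac{\mathbf 1_{\mathcal S_{t+1}}}{\Psi_{t+1}}\right]\ge\frac{d_t}{16(d_t+f)}\cdot\frac1{\Psi_t}.\tag{4}$$

Write $R_t=R\setminus Y$. If $|R_t|\le d_{t+1}$, the outcome heads already gives (4). So assume $|R_t|>d_{t+1}$.

The out-neighbors in $X_t$ of a vertex of $R_t$ lie in $R^+\setminus Y$, which has size at most $\Delta$. Hence $R_t\subseteq X^\circ$.

Call $h\in R_t$ *good* if it has at most $\frac34|R_t|$ in-neighbors in $R_t$. The average in-degree within $R_t$ is below $|R_t|/2$, so at least $|R_t|/3\ge d_t/4$ vertices are good. Choosing a good $h$ ensures $\mathcal S_{t+1}$. Indeed, its out-neighbors lie in $R^+$, and since $R_t$ is a tournament, the vertices of $R_t$ left outside $Y$ are exactly the in-neighbors of $h$ in $R_t$.

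There are at most $\Delta|X^\circ|$ arcs within $X^\circ$. So, on tails, $h$ is chosen with probability at least $(\Delta+\deg^-(h))/(2\Delta|X^\circ|)$. When it is chosen, $\Psi_{t+1}\le\Delta+\deg^-(h)$. The left side of (4) is therefore at least
$$\frac12\cdot\frac{d_t}4\cdot\frac1{2\Delta|X^\circ|}\ge\frac{d_t}{16\Delta\Psi_t}.$$
This proves (4).

Iterating (4) gives the lemma with $\kappa=\prod_{t<T}\frac{d_t}{16(d_t+f)}$. There are $O(1+\log(d/d'))$ factors. Those with $d_t\ge f$ are at least $1/32$. The remaining $O(1+\log(f/d'))$ factors are each at least $d'/(32f)$. ∎

### 7.4 The algorithm

Put $\varepsilon=\delta/24$, $\eta=\varepsilon\delta/4$ and $\Lambda=\lceil L/\varepsilon\rceil$. The *scales* are the numbers $\Lambda,2\Lambda,4\Lambda,\dots$. The algorithm maintains an approximate cluster $P$, a pool $U$ and a scale $s$.

**Algorithm 1** (generates one candidate cluster).

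1. Choose $g\in V$ uniformly. Choose $s$ uniformly among the scales that are at most $2n$. Set $P=V$ and $U=\emptyset$.
2. While $s>\Lambda$:
   - (a) Choose $r\ge1$ with probability $2^{-r}$, and put $s'=s/2^r$. Abort if $s'<\Lambda$.
   - (b) Let $Q=\mathsf{Peel}(P,4s)$ and $I=P\setminus Q$.
   - (c) Obtain $S$ and $S'$ from two independent calls to $\mathsf{Sample}(Q,4s/\delta)$. Let $H=H(S'\setminus S)$.
   - (d) Let $X=(U\cup Q)\setminus I$, $X_1=\{v\in X:v\to g\}$ and $X_2=\{v\in X:g\to v\}$. Let $H_1=H[X_1]$, and let $H_2$ be $H[X_2]$ with all arcs reversed.
   - (e) Put $d=5s/\delta$ and $f=4s'$. Put $d'=\varepsilon s'/2$ if $s'>\Lambda$, and $d'=1/2$ otherwise. For $i=1,2$ independently, let $(Y_i,X_i')=\mathsf{Recover}(H_i,d,d',f)$.
   - (f) Replace $(P,U,s)$ by $(P',U',s')$, where $P'=I\cup\{g\}\cup Y_1\cup Y_2$ and $U'=X_1'\cup X_2'$.
3. Let $Q=\mathsf{Peel}(P,4\Lambda)$. Output the union of $P\setminus Q$ and a uniformly random subset of $Q$.

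The loop runs $O(\log n)$ times, so the algorithm takes polynomial time.

### 7.5 The analysis

Fix a cluster $C$ and assume $g\in C$. For a cluster $D\supseteq C$, let $s(D)$ be the smallest scale that is at least $|D\setminus C|$.

**Definition.** The state $(P,U,s)$ is *valid for $D$* if $s=s(D)$ and:

- (V1) $|P\setminus C|\le4s$;
- (V2) $D\setminus P\subseteq U$;
- (V3) $|D\setminus P|\le\varepsilon s$, and moreover $D\subseteq P$ if $s=\Lambda$.

The *potential* of the state is $\Phi=|U|+s$.

**Lemma 7.6.** *Suppose the state is valid for $D$ and $s>\Lambda$. Let $A$ be the largest cluster containing $C$ with $|A\setminus C|\le s/4$, and write $s(A)=s/2^r$. Then $r\ge1$, and after one iteration the new potential $\Phi'$ satisfies*
$$\mathbb E\left[\frac{\mathbf 1[\text{the new state is valid for }A]}{\Phi'}\right]\ge\frac{\gamma}{\Phi}.$$
*Here $\gamma=2^{-O(r)}$ if $s(A)>\Lambda$, and $\gamma=2^{-O(r+\log^2\Lambda)}$ if $s(A)=\Lambda$.*

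*Proof.* Since $s>\Lambda$, we have $s/2<|D\setminus C|\le s$. Hence $A\subsetneq D$ and $s(A)\le s/2$. With probability $2^{-r}$, step (a) chooses $s'=s(A)$. Condition on this.

**The anchor.** Let $B$ be the sibling of $A$. We define clusters $A'$ and $A^+$ in two cases.

- *Large sibling: $|B|\ge s/8$.* Put $A'=A\cup B$ and $A^+=A$.
- *Small sibling: $|B|<s/8$.* Put $A'=A^+=D$. Maximality of $A$ gives $|A\setminus C|+|B|>s/4$. So $|A\setminus C|>s/8$, and hence $s'\ge s/4$. Also $|D\setminus A|>s/4$.

Let $Z=A'\setminus A$. In both cases,
$$A'\subseteq D,\qquad |Z|\ge s/8\ge L,\qquad |A^+\setminus C|\le4s'=f.\tag{5}$$

By (V1) and Lemma 7.2, $I\subseteq C$ and $|Q|\le4s/\delta$. Lemma 7.3 applies because $\eta\cdot4s/\delta=\varepsilon s\ge2L$. So with probability at least $c^2$,
$$|S\triangle(A\cap Q)|\le\varepsilon s\qquad\text{and}\qquad|S'\triangle(A'\cap Q)|\le\varepsilon s.$$
Condition on any such $S$ and $S'$. The set $Z$ is disjoint from $I$, so $Z\setminus Q\subseteq D\setminus P$. By (V3),
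$$|(S'\setminus S)\triangle Z|\le3\varepsilon s=\delta s/8\le\delta|Z|.$$
Thus Lemma 7.4 applies to $H$.

**The two calls to Recover.** Put $R_i=A\cap X_i$ and $R_i^+=A^+\cap X_i$. We check the hypotheses of Lemma 7.5.

First, $|A'\cap X|\le|Q|+|D\setminus P|\le d$, so $|R_i|\le d$. By (5), $|R_i^+\setminus R_i|\le f$. By Lemma 7.4(a), each $R_i$ induces a tournament.

Next, Lemma 7.4(b) applied to $g$ gives $X_2\subseteq A'$. In particular,
$$|X_2|\le d.\tag{6}$$
The out-neighbors of $R_1$ in $H_1$ lie in $A'$ by Lemma 7.4(b). The out-neighbors of $R_2$ in $H_2$ lie in $X_2\subseteq A'$. This is all we need in the small-sibling case, where $A^+=A'$.

In the large-sibling case, $Z=B$ is a cluster, so Lemma 7.4(c) applies. It shows that $X_1$ is disjoint from $Z$, because $g\in A$. It also shows that the reversed graph $H_2$ has no arc from $R_2$ to $Z$. So in both graphs the out-neighbors of $R_i$ lie in $A=A^+$.

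Let $\mathcal S_1$ and $\mathcal S_2$ be the two success events of Lemma 7.5.

**Validity.** Suppose both events hold. Then $P'\subseteq A^+$, which gives (V1) by (5).

By (V2), every vertex of $A\setminus I$ lies in $X$. Every such vertex other than $g$ is joined to $g$ by an arc, so it lies in $R_1\cup R_2$. Hence
$$A\setminus P'\subseteq(R_1\setminus Y_1)\cup(R_2\setminus Y_2)\subseteq U',$$
which is (V2). Each $R_i\setminus Y_i$ has size at most $\varepsilon s'/2$, and is empty if $s'=\Lambda$. This gives (V3).

**The potential.** Note that $f\le d$ and $f/d=\frac{4\delta}5\,2^{-r}$. By Lemma 7.5 and (6),
$$\Pr[\mathcal S_2]\ge f\cdot\mathbb E\left[\frac{\mathbf 1_{\mathcal S_2}}{|X_2'|+f}\right]\ge\frac{\kappa f}{3d}.$$
Since $|X_1|\le|U|+d$, the same lemma gives
$$\mathbb E\left[\frac{\mathbf 1_{\mathcal S_1}}{|X_1'|+f}\right]\ge\frac\kappa{|U|+3d}\ge\frac{\delta\kappa}{15\Phi}.$$
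Finally, (6) gives
$$\Phi'\le|X_1'|+d+s'\le\frac{2d}f\,(|X_1'|+f).$$
The two calls are independent. Removing the conditioning, the lemma holds with
$$\gamma=2^{-r}c^2\cdot\frac f{2d}\cdot\frac{\kappa f}{3d}\cdot\frac{\delta\kappa}{15}=2^{-O(r)}\kappa^2.$$
If $s'>\Lambda$, then $d/d'=O(2^r)$ and $f/d'=O(1)$, so $\kappa=2^{-O(r)}$. If $s'=\Lambda$, then $d/d'=O(2^r\Lambda)$ and $f/d'=8\Lambda$, so $\kappa=2^{-O(r+\log^2\Lambda)}$. ∎

**Finalizing the proof of Theorem 5.** With probability $\Omega(1/(n\log n))$, step 1 chooses $g\in C$ and $s=s(V)$. The initial state is then valid for $V$, with potential at most $2n$. Condition on this.

Lemma 7.6 defines a chain $V=D_0\supset D_1\supset\dots\supset D_\ell\supseteq C$ with $s(D_\ell)=\Lambda$. The chain depends only on $\mathcal T^*$ and $C$. The corresponding values of $r$ sum to $\log_2(s(V)/\Lambda)\le\log_2n$, and only the last iteration incurs the term $\log^2\Lambda$.

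Apply the lemma successively along the chain. The final potential is at least $1$, so the loop ends in a state valid for $D_\ell$ with probability at least
$$\frac{2^{-O(\log n+\log^2\Lambda)}}{2n}=n^{-O(1)}.$$
In that state, $C\subseteq P$ and $|P\setminus C|\le4\Lambda$. By Lemma 7.2, step 3 outputs $C$ with probability at least $2^{-4\Lambda/\delta}=n^{-O(1)}$.

So there is a constant $a=a(p)$ such that Algorithm 1 outputs each cluster with probability at least $n^{-a}$. Let $\mathcal F$ consist of the outputs of $\lceil n^{a+1}\rceil$ independent runs. The probability that some cluster is missed is at most $2n\exp(-n)$. ∎

## 8 The Algorithm for the Partial HC Tree: Proof of Theorem 6

In this section, put
$$\delta=p-\tfrac12,\qquad L=\lceil20\delta^{-2}\ln n\rceil+1,\qquad b=\lceil4\delta^{-1}\sqrt{\ln n}\rceil+1.$$

### 8.1 An algorithm for small sets

**Lemma 8.1.** *Fix $Q\subseteq V$ with $|Q|\le L$. Given the answers on triplets inside $Q$, a deterministic algorithm running in time $L^{O(b)}$ does the following with probability $1-O(n^{-9})$.*

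1. *It lists $L^{O(b)}$ sets that include all clusters of $\mathcal T^*|_Q$.*
2. *If $|Q|=L$, it finds the root split of $\mathcal T^*|_Q$.*

*Proof.* **The list.** Consider the event that, for every $b$-subset $W\subseteq Q$ and every $v\in Q\setminus W$, more than half of the triplets $\{v,x,y\}$ with $\{x,y\}\subseteq W$ are honest. By (1), it fails with probability at most $L^{b+1}\exp(-\delta^2b(b-1))\le n^{-15}$. Assume that it holds.

The *closure* of a subset of $Q$ is obtained by repeatedly adding a vertex $v\in Q$ for which some $b$-subset $W$ of the current set has $\sigma_W(v)\le1/3$. Let $\mathcal F(Q)$ consist of the nonempty subsets of size at most $b$, together with the closures of all $b$-subsets.

Let $C$ be a cluster of $\mathcal T^*|_Q$ with $|C|>b$. By our assumption, the closure of a subset of $C$ stays inside $C$. By (2), among any $b+1$ vertices there is one with score at most $1/3$ against the other $b$. Delete such vertices from $C$, one at a time, until $b$ remain. Reversing the deletions shows that the closure of these $b$ vertices is $C$.

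**The root split.** Two distinct bipartitions of $Q$, each with nonempty sides, cut $Q$ into four cells. Let their sizes be $s_1\ge s_2\ge s_3\ge s_4$. Then $s_1\ge L/4$ and $s_3\ge1$.

Call a triplet a *conflict* if it meets three cells. There are at least $s_1s_2s_3\ge Ls_2/4$ conflicts. On a conflict, each bipartition separates one vertex from the other two, and the two bipartitions single out different vertices. Say that one bipartition *beats* the other if the oracle agrees with it on more than half of their conflicts.

Compare the true root split with any rival. The rival is determined by its side that avoids the largest cell, and this side has at most $2s_2$ vertices. By (1), the probability that the true split fails to beat some rival is at most
$$\sum_{s\ge1}(L+1)^{2s}\exp(-\delta^2Ls/2)=O(n^{-9}).$$
Scan the bipartitions $(S,Q\setminus S)$ with $S\in\mathcal F(Q)\setminus\{Q\}$, replacing the current choice whenever it is beaten. The true split is selected when it appears and is never replaced. ∎

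### 8.2 An algorithm to insert a vertex

Insert the vertices in a fixed order. In the restriction of $\mathcal T^*$ to the inserted vertices, call a node *heavy* if it has at least $L$ leaves. We maintain all heavy nodes. The maximal clusters with fewer than $L$ leaves are the super-vertices. Initially there is a single super-vertex.

Each heavy node stores $L$ of its leaves. It also stores $L-1$ distinct pairs $(u,v)$, with $u$ below its first child and $v$ below its second. Such pairs exist, and they keep this property after later insertions.

**Testing a node.** To test a new vertex $x$ at a heavy node, query $\{x,u,v\}$ for each stored pair. The true answer is:

- $v$, if $x$ attaches in the direction of the first child;
- $u$, if $x$ attaches in the direction of the second child;
- $x$, if it attaches in the direction of the parent.

Follow the majority. By (1), a fixed test fails with probability at most $n^{-40}$.

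**Locating the vertex.** We keep a recursive decomposition of the tree of heavy nodes into connected pieces. Each piece has a center, whose removal leaves subpieces with at most $3/4$ of its nodes each. Testing the center either sends $x$ into a subpiece or, if there is no subpiece in that direction, identifies an edge at the center. Thus $O(\log n)$ tests locate $x$ on an edge of the partial tree. Here the root has a virtual parent edge, and an edge leading to a super-vertex includes that super-vertex.

**Updating the tree.** There are two cases.

- *The lower end of the edge is a heavy node $y$.* Subdivide the edge by a new heavy node with children $y$ and $\{x\}$. Its stored leaves and pairs are formed from $x$ and the leaves stored at $y$.
- *The lower end is a super-vertex $Q$.* Then $Q\cup\{x\}$ is a cluster of the new restriction. Add $x$ to $Q$, and query and store all triplets in $Q$ that contain $x$. If now $|Q|=L$, find its root split by Lemma 8.1. Replace $Q$ by a heavy node with the two sides as super-vertices.

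A new heavy node becomes a singleton subpiece where the search ended, which keeps all pieces connected. If some piece now violates the $3/4$ bound, rebuild the largest such piece using centroids. Rebuilding a piece of size $k$ takes $O(k\log k)$ time and happens only after $\Omega(k)$ insertions into it. Each insertion enters $O(\log n)$ pieces, so the total rebuilding time is $O(n\log^2n)$.

**Finalizing the proof of Theorem 6.** Consider the ideal execution, in which every node test and every root split is correct. Break all ties, including the order of children, by vertex names. This execution depends only on $\mathcal T^*$, and not on which triplets are honest.

It performs $O(n\log n)$ node tests and applies Lemma 8.1 to $O(n)$ sets, counting the final super-vertices. By a union bound, with high probability all of these succeed, whatever the adversary answers. By induction on the steps, the actual execution then coincides with the ideal one.

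Each insertion makes $O(L\log n)$ queries in the search and at most $L^2$ inside a super-vertex. The total is $O(n\log^2n)$. The running time is $nL^{O(b)}$, which is of the form $n\tau$. The stored leaves and pairs take $O(nL\log n)$ bits, the stored answers take $O(nL^2)$ bits, and each application of Lemma 8.1 needs $n^{o(1)}$ bits of workspace. ∎

## Appendix: Additional Settings and Open Questions

**Oracles from approximately optimal trees.** Theorems 5 and 6 never use the optimality of $\mathcal T^*$. If the oracle describes an arbitrary tree, our output has cost at most that tree's cost and revenue at least its revenue. So an approximation guarantee of the oracle's tree transfers without loss. For the fast Moseley–Wang algorithm, this question was left open in [BEWZ25, Appendix B.2].

**Other objectives.** Lemma 5.1 works for any sum over splits of a polynomial-time computable function. Theorem 1 therefore extends to all such objectives, including the dissimilarity objective of [CKMM19].

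**What remains open.** The exponent in Theorem 1 grows as $p$ approaches $1/3$, and we do not know whether time $f(p)\,n^{O(1)}$ is possible with an absolute exponent. The query bound in Theorem 2 is a logarithmic factor above the bound known for fresh noise [EK18], and we do not claim that it is optimal.
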